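\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\hP}{\widehat P}
\newcommand{\hL}{\widehat L}
\newcommand{\Qm}{Q_{\rm mob}}
\newcommand{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
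\DeclareMathOperator{\Ad}{Ad}

\title{Superselection sectors of stabilizer codes\\ on infinite lattices of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anyons of the planar color code have been classified by a cone-localized Doplicher--Haag--Roberts analysis. We carry out this analysis for every translation-invariant Pauli stabilizer code with a unique frustration-free ground state, in every space dimension $D\ge2$ and for every qudit dimension. Fracton codes are included. We prove Haag duality for every cone up to an arbitrarily small widening, and we classify all representations that satisfy the superselection criterion. The classification has a sharp threshold: cones of half-angle at most $\pi/2$ select the fully mobile charges, and wider cones select all point charges. The cones in which a given charge can be localized are determined by a tropical variety. The dualizable transportable sectors form a pointed braided category with explicit statistics, which is modular for $D=2$ and symmetric for $D\ge3$. It is $\Rep(\Z_2^D)$ for the color code in dimension $D\ge3$, and it is trivial for Haah's cubic code and the X-cube model.
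\end{abstract}

\section{Introduction}

The excitations of a topological quantum code govern both its response to noise and its phase of matter. In infinite volume they are described by the theory of Doplicher, Haag and Roberts (DHR) \cite{DHR}, in the cone-localized form due to Buchholz and Fredenhagen \cite{BF}, which Naaijkens adapted to spin systems \cite{Naa11,Naa12}. Cao, Jia and Tan \cite{CJT} applied it to the planar color code \cite{BM06}. They proved Haag duality and showed that the dualizable sectors form the category $\Rep(D(\Z_2\times\Z_2))$. They also asked for a treatment of color codes in higher dimensions.

In the plane the theory is now well developed. Sector categories are known for quantum double and Levin--Wen models \cite{FN,BV,BK}. Haag duality has been proved for large classes of states \cite{OPR,NPW,KO}, and its approximate version \cite{Oga} has been simplified \cite{Liu}. Much less is known in higher dimensions, where Vadnerkar studied sectors of the three-dimensional toric code \cite{Vad}. Cheng, Higson, Polo Ojito and Prodan \cite{CHPP} studied ground states of stabilizer models in any dimension, and left the study of superselection sectors, braiding and Haag duality to future work. There is also an algebraic theory of charges and their mobility \cite{Haah13,PH,RY24,SWYBH}, which in the plane yields the anyon data \cite{Bom,Haah21,RY25}. That theory defines charges as classes of syndromes and does not start from a selection criterion on representations.

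We consider the following models. Each site of $\Z^D$, $D\ge2$, carries $k$ qudits of dimension $n\ge2$. Other periodic lattices are covered by taking unit cells as sites. Put
\[
R=\Z_n[x_1^{\pm1},\dots,x_D^{\pm1}],\qquad P=R^{2k},\qquad \zeta=e^{2\pi i/n}.
\]
The monomial $x^\lambda$ acts as translation by $\lambda\in\Z^D$. The elements $p\in P$ label the finitely supported Pauli operators $W(p)$, which satisfy
\[
W(p)W(p')=\zeta^{[p,p']}W(p')W(p)
\]
with $[\cdot,\cdot]$ the on-site symplectic form. A \emph{code} is an $R$-submodule $L\subset P$ such that
\begin{equation}\label{eq:lag}
L=\{p\in P:[p,L]=0\}.
\end{equation}
This is the usual condition of topological order \cite{Haah13,RY24}, and it is our only assumption. Since $R$ is Noetherian, $L$ has finitely many nonzero generators $l_1,\dots,l_m$. Choose phases so that $S(l)\in U(1)W(l)$ is a representation of $L$. The formal Hamiltonian is
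\[
H=-\sum_{\lambda\in\Z^D}\sum_{j=1}^m\bigl(S(x^\lambda l_j)+S(x^\lambda l_j)^\dagger\bigr).
\]

We determine the cone sector theory of all these models. Let $Q$ be the module of point charges, which is infinite for fracton codes, and let $\Qm\subset Q$ be the finite group of fully mobile charges. We prove the following.
\begin{enumerate}
\item Haag duality holds for every cone up to an arbitrarily small widening. For a given apex and axis it holds exactly for all but countably many angles (Theorem~\ref{thm:haag}).
\item The representations satisfying the superselection criterion for cones of half-angle $\theta$ are the countable direct sums of charges in $\Qm$ if $\theta\le\pi/2$, and of charges in $Q$ if $\theta>\pi/2$ (Theorem~\ref{thm:sectors}).
\item A charge can be localized in all translates of a rational polyhedral cone if and only if the dual cone contains no nonzero point of its tropical variety (Theorem~\ref{thm:trop}).
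\item All of $Q$ fits into a tensor category (Proposition~\ref{prop:fusion}). Its dualizable transportable objects form the pointed braided category of an explicit quadratic form on $\Qm$, which is modular for $D=2$ and symmetric for $D\ge3$ (Theorem~\ref{thm:main}).
\end{enumerate}
The category found in \cite{CJT} is one case of the last statement. The proofs in \cite{Naa12,CJT} deform strings, which a fracton code need not possess. We use the Artin--Rees lemma and Krull's intersection theorem in their place.

Section~\ref{sec:gs} describes the ground state representation. Section~\ref{sec:exc} classifies the sectors and identifies their category. Section~\ref{sec:haag} proves Haag duality; it depends only on Section~\ref{sec:gs}, so we use it freely in Section~\ref{sec:exc}. Section~\ref{sec:ex} treats color codes and fracton codes. The appendix computes the charges of the color code in every dimension.

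\section{Ground state of a stabilizer model}\label{sec:gs}

\subsection{Quasi-local algebra}

Let $\A$ be the quasi-local algebra, that is, the closed span of the $W(p)$. For $X\subset\R^D$ let $\A(X)$ be the subalgebra of the sites in $X$.

Let $\hP=\prod_{\Z^D}\Z_n^{2k}$ be the compact group of Pauli labels with arbitrary support. The form $[p,p']$ is defined whenever the two supports have finite intersection, and it makes $\hP$ the Pontryagin dual of $P$. For a subgroup $B\subset\hP$, we write $B_X$ for its elements supported in $X$. Each $p\in\hP$ defines an automorphism of $\A$ by
\[
\rho_p(W(r))=\zeta^{[p,r]}W(r),\qquad \rho_p\rho_{p'}=\rho_{p+p'}.
\]

The \emph{syndrome} of $p\in\hP$ is
\[
\sigma(p)=\Bigl(\sum_\lambda[p,x^\lambda l_j]\,x^\lambda\Bigr)_{j=1}^m .
\]
The map $\sigma$ is continuous and $R$-linear, and it enlarges supports by a bounded distance. Put
\[
\hL=\ker\sigma=\{p\in\hP:[p,L]=0\},\qquad G=P+\hL .
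\]
By \eqref{eq:lag} we have $P\cap\hL=L$. Pontryagin duality gives, for $p\in\hP$ and $r\in P$,
\begin{equation}\label{eq:dual}
[p,L_X]=0\iff p\in\hL+\hP_{X^c},\qquad [\hL_{X^c},r]=0\iff r\in L+P_X .
\end{equation}

\subsection{Ground states}

The next statement is standard; see for example \cite{CHPP}.

\begin{proposition}\label{prop:gs}
For each $p\in\hP$ there is a unique state $\omega_p$ with $\omega_p(S(l))=\zeta^{[p,l]}$ for all $l\in L$. It is pure, and $\omega_p=\omega_0\circ\rho_p$.
\end{proposition}

\begin{proof}
Take a character of the abelian $C^*$-algebra generated by the $S(l)$ and extend it to a state of $\A$. Every character of $L$ has the form $\zeta^{[p,\cdot]}$, so composing with the automorphisms $\rho_p$ gives existence. A state with the stated values is invariant under each $\Ad S(l)$. By \eqref{eq:lag} it therefore vanishes on $W(r)$ for $r\notin L$, which gives uniqueness. The states in any convex decomposition have the same values on the $S(l)$, so $\omega_p$ is pure.
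\end{proof}

Thus $\omega_0$ is the unique frustration-free ground state. Let $(\pi_0,\HH,\Omega)$ be its GNS triple. We identify $\A$ with $\pi_0(\A)$ and write
\[
\pi_p=\pi_0\circ\rho_p,\qquad \RR_X=\A(X)''.
\]
The vectors $W(r)\Omega$, with $r$ running over representatives of $P/L$, form an orthonormal basis of $\HH$. For $l\in\hL$ define a diagonal unitary by
\[
V_lW(r)\Omega=\zeta^{[l,r]}W(r)\Omega .
\]
The map $l\mapsto V_l$ is strongly continuous, and $V_l=S(l)$ for $l\in L$. For $g=r+l\in G$ put $U_g=W(r)V_l$, which is well defined up to a phase. Then $\Ad U_g=\rho_g$ on $\A$, and
\begin{equation}\label{eq:comm}
U_gU_{g'}U_g^\dagger=\zeta^{\langle g,g'\rangle}U_{g'},\qquad
\langle r+l,r'+l'\rangle=[r,r']+[l,r']+[r,l'] .
\end{equation}

\begin{lemma}\label{lem:restr}
For $p\in\hP$ and $X\subset\R^D$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\pi_p$ and $\pi_0$ are unitarily equivalent on $\A(X)$;
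\item[(b)] their restrictions to $\A(X)$ have a nonzero intertwiner;
\item[(c)] $p\in G+\hP_{X^c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\in g+\hP_{X^c}$ with $g\in G$, then $\rho_p=\Ad U_g$ on $\A(X)$. So (c) implies (a), which implies (b).

Assume (b). In the representation $\pi_p$, the basis vectors are joint eigenvectors of the $S(l)$, $l\in L_X$, with characters $\zeta^{[p+r,\cdot]}$, $r\in P$. The same holds for $\pi_0$ with $p=0$. The intertwiner maps some basis vector to a nonzero joint eigenvector. Hence $[p-r,L_X]=0$ for some $r\in P$, and \eqref{eq:dual} gives (c).
\end{proof}

\section{Topological excitations}\label{sec:exc}

A \emph{cone} with apex $y$, unit axis $a$ and half-angle $\theta\in(0,\pi)$ is the set
\[
\Lambda(y,a,\theta)=\{z\in\R^D:(z-y)\cdot a>\|z-y\|\cos\theta\}.
\]
We write $\Lambda^\epsilon$ for the same cone with half-angle $\theta+\epsilon$. A \emph{polyhedral cone} will always mean a closed convex rational polyhedral cone $C\ne\R^D$ with apex $0$ and nonempty interior. Its dual is $C^\vee=\{u:u\cdot C\ge0\}$. By Gordan's lemma, the ring $R_C=\Z_n[C\cap\Z^D]$ is Noetherian.

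\subsection{The charge module}

Let $E\subset\hP$ consist of the labels whose syndrome has finite support. The \emph{charge module} is
\[
Q=E/G\cong\sigma(E)/\sigma(P)\subset R^m/\sigma(P).
\]
It is finitely generated over $R$. A charge $c$ is \emph{fully mobile} if $Rc$ is finite. Equivalently, for every $a\in\Z^D$ there is an $N\ge1$ with $x^{Na}c=c$. These charges form a finitely generated submodule, so they form a finite group $\Qm$.

For $c\in Q$ write $\pi_c$ for $\pi_p$ with $p\in c$. By Proposition~\ref{prop:gs} and Lemma~\ref{lem:restr}, the $\pi_c$ are irreducible, well defined up to equivalence, and pairwise inequivalent. We call $c$ \emph{localizable} in $Y$ if $\pi_c\simeq\pi_0$ on $\A(Y^c)$. By Lemma~\ref{lem:restr}, this holds exactly when $c$ has a representative supported in $Y$.

The following bound is due to Ruba and Yang \cite[Proposition~25]{RY24}. We recall the proof.

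\begin{lemma}\label{lem:codim}
We have $Q_{\mathfrak p}=0$ for every prime ideal $\mathfrak p$ of height at most one. In particular $Q=\Qm$ if $D=2$.
\end{lemma}

\begin{proof}
Send $p\in E$ to the homomorphism $l\mapsto\sum_\lambda[p,x^\lambda l]x^{-\lambda}$ from $L$ to $R$. Every homomorphism $L\to R$ arises in this way, because its constant term is a character of $L$. Those that extend to $P$ are the ones that come from $p\in P$. Hence, up to the involution $x^\lambda\mapsto x^{-\lambda}$,
\[
Q\cong\Ext^1_R(P/L,R)\cong\Ext^2_R(R^m/\sigma(P),R).
\]
The ring $R$ is Gorenstein, so $R_{\mathfrak p}$ has injective dimension at most one and the localization vanishes. If $D=2$, then $Q$ has finite length. The residue fields at maximal ideals of $R$ are finite, so $Q$ is finite.
\end{proof}

\subsection{String and fractal operators}

\begin{definition}
The \emph{tropical variety} $\Trop(c)$ consists of the $u\in\R^D$ with the following property. There are a prime ideal $\mathfrak q\supset\Ann(c)$ and a real valuation $v$ on the fraction field of $R/\mathfrak q$ such that $v(x^\lambda)=u\cdot\lambda$ for all $\lambda$.
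\end{definition}

The next theorem says in which convex cones a charge can be created. The equivalence of (b) and (c) is a form of the valuation criterion of Bieri, Strebel and Groves \cite{BS,BG}. The series \eqref{eq:series} gives string and fractal operators of the kind used in \cite{Haah13,RY24}.

\begin{theorem}\label{thm:trop}
For a polyhedral cone $C$ and a charge $c$ the following are equivalent:
\begin{enumerate}
\item[(a)] $c$ is localizable in every translate of $C$;
\item[(b)] $(1-f)c=0$ for some $f\in R$ supported in the interior of $C$;
\item[(c)] $\Trop(c)\cap C^\vee\subset\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a lattice point $\lambda$ in the interior of $C$. Then $R=R_C[x^{-\lambda}]$, and every element of $x^\lambda R_C$ is supported in the interior of $C$.

(a)$\Rightarrow$(b). Let $M$ be the image of $R_C^m$ in $R^m/\sigma(P)$, a finitely generated $R_C$-module. Given $j\ge0$, choose a representative of $c$ supported in $C+N\lambda$ with $N$ large. Its syndrome is finite and is supported in $C+j\lambda$. Hence $c\in\bigcap_jx^{j\lambda}M$. By Krull's intersection theorem \cite[Theorem~10.17]{AM}, $c$ is annihilated by an element of $1+x^\lambda R_C$.

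(b)$\Rightarrow$(a). Take $p\in c$ and $r\in P$ with $\sigma(r)=(1-f)\sigma(p)$. For some $\delta>0$, the ball of radius $j\delta$ about each exponent of $f^j$ lies in $C$. So the supports of $f^jr$ tend to infinity, and they eventually lie in any given translate of $C$. The series
\begin{equation}\label{eq:series}
s=\sum_{j\ge0}f^jr
\end{equation}
converges in $\hP$, and $\sigma(s)=\sigma(p)$ by telescoping. Its tails differ from $s$ by elements of $P$, so they also represent $c$.

(b)$\Rightarrow$(c). A nonzero $u\in C^\vee$ is positive on the interior of $C$. If $u$ came from a valuation $v$ on $R/\mathfrak q$, we would have $v(f)>0$. But $f=1$ in $R/\mathfrak q$.

(c)$\Rightarrow$(b). Put $J=\Ann(c)\cap R_C$ and suppose that (b) fails. Then $J+x^\lambda R_C$ lies in a maximal ideal $\mathfrak p$ of $R_C$. Let $\mathfrak q_0\subset\mathfrak p$ be a minimal prime over $J$. As $x^\lambda$ is not a zero divisor modulo $J$, it does not lie in $\mathfrak q_0$. Hence $\mathfrak q=\mathfrak q_0R$ is a prime containing $\Ann(c)$, and $(R_C/\mathfrak q_0)_{\mathfrak p}$ is a Noetherian local domain which is not a field.

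Such a ring is dominated by a discrete valuation ring of its fraction field \cite[Tag~00PH]{Stacks}. The valuation defines a point $u\in\Trop(c)$ with $u\in C^\vee$ and $u\cdot\lambda>0$. This contradicts (c).
\end{proof}

\begin{lemma}\label{lem:trop}
\begin{enumerate}
\item[(i)] Let $a\in\Z^D$. If $x^{Na}c\ne c$ for all $N\ge1$, then $\Trop(c)$ contains an integer vector $u$ with $u\cdot a>0$.
\item[(ii)] There is a finite union $\mathcal W$ of linear hyperplanes that contains $\Trop(c)$ for every $c\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $x^a$ is algebraic over the prime field modulo each minimal prime over $\Ann(c)$. Then some monic polynomial in $x^a$ is nilpotent modulo $\Ann(c)$. So the unit $x^a$ generates a finite subring of $R/\Ann(c)$ and has finite order there, contrary to the assumption.

Thus $x^a$ is transcendental in some $R/\mathfrak q$. The $x^a$-adic valuation extends to a discrete valuation of the finitely generated fraction field of $R/\mathfrak q$. Normalizing it to take integer values gives $u$.

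(ii) For each prime number $\ell$ dividing $n$, the ideal $\ell R$ is a minimal prime. By Lemma~\ref{lem:codim} there is an $h_\ell\in\Ann(Q)$ which is nonzero modulo $\ell$. If $u\in\Trop(c)$ comes from $\mathfrak q\ni\ell$, then $h_\ell$ vanishes in $R/\mathfrak q$. The minimum of $u\cdot\mu$ over the exponents $\mu$ of $h_\ell\bmod\ell$ is therefore attained twice. So $u$ is orthogonal to one of finitely many nonzero vectors.
\end{proof}

If $a\neq0$ and $x^{Na}c=c$, the series \eqref{eq:series} with $f=x^{Na}$ represents $c$ and stays within a bounded distance of the ray $\R_+a$. We call it a \emph{string} along $a$. Its tails lie in any cone that has $a$ as an interior direction. The existence of a string can be read off from the representation alone.

\begin{corollary}\label{cor:string}
Let $0\ne a\in\Z^D$. A charge $c$ is localizable in every cone with axis $a/\|a\|$ if and only if $x^{Na}c=c$ for some $N\ge1$.
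\end{corollary}

\begin{proof}
Strings give one direction. For the other, suppose there is no such $N$ and take $u$ from Lemma~\ref{lem:trop}(i). By Theorem~\ref{thm:trop}, $c$ is not localizable in some translate of the half-space $\{u\cdot z\ge0\}$. That translate contains a cone with axis $a/\|a\|$.
\end{proof}

\subsection{Superselection sectors and their completeness}

\begin{definition}
A representation $\pi$ of $\A$ satisfies the criterion $(\mathrm S_\theta)$ if
\[
\pi|_{\A(\Lambda^c)}\simeq\pi_0|_{\A(\Lambda^c)}
\]
for every cone $\Lambda$ of half-angle $\theta$.
\end{definition}

The criterion used in \cite{CJT} is $(\mathrm S_\theta)$ for all $\theta$. We do not assume that $\pi$ is irreducible.

\begin{lemma}\label{lem:inf}
For every cone $\Lambda$, the algebra $\RR_\Lambda$ is an infinite factor.
\end{lemma}

\begin{proof}
It is a factor because $\pi_0$ is irreducible. Choose $\lambda_j\to\infty$ with $S(x^{\lambda_j}l_1)\in\A(\Lambda)$. These unitaries eventually fix each basis vector, so they converge strongly to $1$. Each is conjugate in $\A(\Lambda)$ to a nontrivial scalar multiple of itself, so every trace vanishes on it. Hence $\RR_\Lambda$ has no normal tracial state.
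\end{proof}

\begin{theorem}\label{thm:sectors}
Put $Q_\theta=\Qm$ for $0<\theta\le\pi/2$, and $Q_\theta=Q$ for $\pi/2<\theta<\pi$. A representation satisfies $(\mathrm S_\theta)$ if and only if it is equivalent to a nonzero, at most countable direct sum of representations $\pi_c$ with $c\in Q_\theta$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\pi_c$ satisfies $(\mathrm S_\theta)$ exactly when $c\in Q_\theta$.}
A fully mobile charge has strings in all rational directions, so it is localizable in every cone. If $c\notin\Qm$, Lemma~\ref{lem:trop}(i) gives a nonzero integer vector $u\in\Trop(c)$. By Theorem~\ref{thm:trop}, $c$ is not localizable in some translate of $\{u\cdot z\ge0\}$. This translate contains cones of every half-angle $\theta\le\pi/2$.

Now let $\Lambda$ have half-angle $\theta>\pi/2$. Choose a rational $u\notin\mathcal W$ whose angle with the axis of $\Lambda$ is less than $\theta-\pi/2$. Then $\Lambda$ contains a translate of $\{u\cdot z\ge0\}$, whose dual cone is $\R_+u$. By Theorem~\ref{thm:trop}, every charge is localizable in $\Lambda$.

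\emph{Step 2: direct sums.}
By Lemma~\ref{lem:inf}, the algebra $\RR_\Lambda\subset\A(\Lambda^c)'$ contains families of isometries $w_i$, of any finite or countable size, with $\sum_iw_iw_i^\dagger=1$. So $\pi_0|_{\A(\Lambda^c)}$ is equivalent to each of its nonzero countable multiples. Thus $(\mathrm S_\theta)$ is preserved by countable direct sums.

\emph{Step 3: completeness.}
Let $\pi$ satisfy $(\mathrm S_\theta)$. Its Hilbert space is then separable. Cover $\R^D$ by finitely many closed cones with apex $0$ and half-angle $(\pi-\theta)/2$, and move each of them far backwards along its axis. The support of every generator $x^\lambda l_j$ then lies in one of the moved cones. We obtain finitely many sets $X_i$, each the complement of a cone of half-angle $\theta$, such that every generator is supported in some $X_i$.

Consider the joint spectral measure of the commuting unitaries $\pi(S(x^\lambda l_j))$. It lives on the characters of $L$, that is, on the set of syndromes $\sigma(\hP)$. The event that only finitely many generators inside $X_i$ are violated has a spectral projection built from those generators by strong limits. This projection equals $1$ in $\pi_0$, and hence also in $\pi$. Intersecting over $i$, we see that the measure is concentrated on the countable set $\sigma(E)$. So the Hilbert space is the direct sum of the joint eigenspaces $\HH_\chi$, $\chi\in\sigma(E)$.

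For each charge $c$ choose $p\in c$ and an orthonormal basis of $\HH_{\sigma(p)}$. By Proposition~\ref{prop:gs}, each basis vector generates a copy of $\pi_c$. The unitary $\pi(W(r))$ maps $\HH_\chi$ onto $\HH_{\chi-\sigma(r)}$, and it is a scalar on $\HH_\chi$ if $\sigma(r)=0$. Hence these copies are mutually orthogonal and span the whole space.

Finally, let $\pi_c$ occur in $\pi$ and let $\Lambda$ have half-angle $\theta$. Then $\pi_c$ and $\pi_0$ have a nonzero intertwiner on $\A(\Lambda^c)$. By Lemma~\ref{lem:restr} they are equivalent there. Step~1 gives $c\in Q_\theta$.
\end{proof}

There are thus only two distinct criteria. We call a representation \emph{transportable} if it satisfies $(\mathrm S_\theta)$ for $\theta\le\pi/2$, and \emph{pointlike} if it does so for $\theta>\pi/2$.

\subsection{Fusion rules}

We use the auxiliary algebra method of \cite{BF,Naa11,Oga}. Fix a unit vector $e$. Let $\KK_e$ be the family of all cones with axis $e$ and half-angle less than $\pi/2$. It is directed by inclusion. Put
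\[
\A^{au}=\overline{\bigcup_{K\in\KK_e}\RR_K}^{\,\|\cdot\|}.
\]
Theorem~\ref{thm:haag} gives $\RR_{K^c}'\subset\RR_{K^\epsilon}\subset\A^{au}$ for $K\in\KK_e$ and small $\epsilon$.

\begin{definition}
A representation $\rho$ of $\A$ on $\HH$ is \emph{localized} in $Y$ if $\rho=\pi_0$ on $\A(Y^c)$. The category $\DD_e$ consists of the pointlike representations localized in some $K\in\KK_e$, with all intertwiners as morphisms. Its full subcategory of transportable objects is $\DD_e^{\rm tr}$.
\end{definition}

Let $\rho\in\DD_e$ be localized in $K$. Locality gives $\rho(\A(K))\subset\RR_{K^c}'$. Since $K$ lies in the complement of a cone of half-angle greater than $\pi/2$, the restriction of $\rho$ to $\A(K)$ is unitarily implemented. It therefore extends normally to $\RR_K$. This applies to all larger members of $\KK_e$ too, so $\rho$ extends uniquely to an endomorphism of $\A^{au}$ that is normal on each $\RR_K$.

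An intertwiner between objects localized in $K$ lies in $\RR_{K^c}'\subset\A^{au}$. By normality it also intertwines the extensions. For $T:\rho\to\tau$ and $T':\rho'\to\tau'$ we set
\[
\rho\otimes\rho'=\rho\circ\rho',\qquad T\otimes T'=T\rho(T').
\]

\begin{proposition}\label{prop:fusion}
With these operations $\DD_e$ is a $C^*$-tensor category, and $\DD_e^{\rm tr}$ is a tensor subcategory. Every object is a countable direct sum of invertible objects $\rho_p$ with $p\in E$, and $\rho_p\otimes\rho_{p'}=\rho_{p+p'}$.

Every transportable representation is equivalent to an object of $\DD_e^{\rm tr}$. If $e\notin\mathcal W$, every pointlike representation is equivalent to an object of $\DD_e$. In that case the irreducible objects of $\DD_e$ form the group $Q$ under fusion.
\end{proposition}

\begin{proof}
Let $\rho$ be localized in $K$. By Theorem~\ref{thm:sectors} and Lemma~\ref{lem:restr},
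\[
\rho=\sum_iw_i\,\rho_{p_i}(\cdot)\,w_i^\dagger ,
\]
where $p_i\in E_K$ and the $w_i\in\RR_{K^c}'$ are isometries with $\sum_iw_iw_i^\dagger=1$. Conversely, Lemma~\ref{lem:inf} realizes every nonzero countable sum of charges localizable in $K$ in this form. In particular, direct sums and subobjects exist.

Write $\rho'$ in the same way. By normality, the isometries $\rho(w_j')w_i$ decompose $\rho\circ\rho'$ as the direct sum of the $\rho_{p_i+p_j'}$. So $\rho\circ\rho'$ is pointlike, and it is transportable if both factors are. It is localized in any member of $\KK_e$ in which both factors are localized. The tensor category axioms hold as for any category of endomorphisms.

Charges in $\Qm$ are localizable in every $K$. If $e\notin\mathcal W$, choose a pointed polyhedral cone $C^\vee$ that has $e$ in its interior and meets $\mathcal W$ only at $0$. Its dual $C$ lies in some $K\in\KK_e$. By Theorem~\ref{thm:trop}, all charges are localizable in this one cone.
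\end{proof}

\subsection{Braiding}

Call two cones $\Lambda_1,\Lambda_2$ with apex $0$ \emph{separated} if the closures of their sets of directions are disjoint subsets of the hemisphere $\{a:a\cdot e>0\}$. For small $\epsilon$, the cones $\Lambda_1^\epsilon$ and $\Lambda_2^\epsilon$ are then disjoint and lie in a member of $\KK_e$.

\begin{lemma}\label{lem:commute}
Let $(\Lambda_1,\Lambda_2)$ be separated. For $i=1,2$, let $T_i:\rho_i\to\tau_i$ be a morphism between objects localized in $\Lambda_i$. Then $\rho_1\otimes\rho_2=\rho_2\otimes\rho_1$ and $T_1\otimes T_2=T_2\otimes T_1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:haag}, both $T_i$ and $\rho_i(\A(\Lambda_i))$ lie in $\RR_{\Lambda_i^\epsilon}$. By normality, $\rho_1$ is the identity on $\RR_{\Lambda_2^\epsilon}$, and $\rho_2$ is the identity on $\RR_{\Lambda_1^\epsilon}$. So the two compositions agree on $\A(\Lambda_1)$, on $\A(\Lambda_2)$ and on the remaining sites. Moreover $T_1\otimes T_2=T_1T_2=T_2T_1=T_2\otimes T_1$.
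\end{proof}

Given $\rho,\rho'\in\DD_e^{\rm tr}$, choose unitary morphisms $U$ and $U'$ from them to objects localized in $\Lambda_1$ and $\Lambda_2$, respectively. Define
\begin{equation}\label{eq:braid}
\varepsilon_{\rho,\rho'}=(U'\otimes U)^\dagger(U\otimes U').
\end{equation}

\begin{proposition}\label{prop:braid}
Formula \eqref{eq:braid} defines a braiding on $\DD_e^{\rm tr}$. If $D\ge3$, it is independent of the separated pair and is a symmetry. If $D=2$, the two orientations of the pair give a braiding and its reverse.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:commute}, applied to transported morphisms, shows that $\varepsilon$ is natural and independent of $U$ and $U'$. The braiding identities follow by using the tensor product of two transporters as the transporter of a tensor product.

Shrinking $\Lambda_1$ and $\Lambda_2$ does not change $\varepsilon$. So $\varepsilon$ is a locally constant function of an ordered pair of distinct directions in the hemisphere. The space of such pairs is connected for $D\ge3$ and has two components for $D=2$. Interchanging the two cones replaces $\varepsilon_{\rho,\rho'}$ by $\varepsilon_{\rho',\rho}^\dagger$.
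\end{proof}

Fix integer vectors $a_1\in\Lambda_1$, $a_2\in\Lambda_2$, and $a_3$ with $a_3\cdot e<0$. For $c\in\Qm$, formula \eqref{eq:series} gives strings $s_1,s_2,s_3$ along these vectors that represent $c$ and have the same syndrome. Put
\begin{equation}\label{eq:theta}
\vartheta(c)=\zeta^{-([s_1,s_2]+[s_2,s_3]+[s_3,s_1])}.
\end{equation}
This is the hopping formula for statistics of Levin and Wen \cite{LW}.

\begin{proposition}\label{prop:stat}
If $\rho\in\DD_e^{\rm tr}$ is irreducible with charge $c$, then $\varepsilon_{\rho,\rho}=\vartheta(c)\,1$.
\end{proposition}

\begin{proof}
The exponent in \eqref{eq:theta} is unchanged if the same element of $P$ is added to all three strings. So we may assume that $p_1=s_1$ is supported in $\Lambda_1$, and by naturality that $\rho=\rho_{p_1}$.

Write $s_2=p_2+r_2$, with $p_2$ supported in $\Lambda_2$ and $r_2\in P$. Put $g=p_2-p_1=(s_2-s_1)-r_2\in G$. Then $U_g$ transports $\rho$ to $\rho_{p_2}$, so $\varepsilon_{\rho,\rho}=U_g^\dagger\rho(U_g)$.

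Choose $K\in\KK_e$ containing $\Lambda_1\cup\Lambda_2$ with $U_g\in\RR_K$. Write $s_3=p_3+r_3$, with $p_3$ supported in $K^c$ and $r_3\in P$. Put $h=p_1-p_3=(s_1-s_3)+r_3\in G$. Since $h$ agrees with $p_1$ on $K$, we have $\rho=\Ad U_h$ on $\RR_K$. Hence $\varepsilon_{\rho,\rho}=\zeta^{\langle h,g\rangle}$. By \eqref{eq:comm},
\begin{align*}
\langle h,g\rangle&=[r_3,s_2-s_1]-[s_1-s_3,r_2]-[r_3,r_2]\\
&=-[p_1,r_2]-\bigl([p_2,r_3]+[r_2,p_3]+[r_2,r_3]\bigr)-[r_3,p_1].
\end{align*}
The $p_i$ have disjoint supports, so this equals $-[s_1,s_2]-[s_2,s_3]-[s_3,s_1]$.
\end{proof}

\subsection{Equivalence of categories}

Recall that a pointed braided fusion category is determined up to braided equivalence by its group $B$ of simple objects and the quadratic form $\vartheta$ given by their self-braidings \cite{JS}, \cite[Section~8.4]{EGNO}. We denote this category by $\mathcal C(B,\vartheta)$. As usual, we adjoin a zero object to our categories of endomorphisms. We can now state our main theorem.

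\begin{theorem}\label{thm:main}
Let $L$ be any code on $\Z^D$, $D\ge2$. Every object of $\DD_e^{\rm tr}$ is a countable direct sum of invertible objects with charges in $\Qm$. The full subcategory of dualizable objects is braided tensor equivalent to $\mathcal C(\Qm,\vartheta)$, with $\vartheta$ given by \eqref{eq:theta}. Moreover:
\begin{enumerate}
\item[(i)] If $D\ge3$, then $\vartheta$ is a homomorphism $\Qm\to\{\pm1\}$. The category is the symmetric category $\Rep(\Qm^*,\vartheta)$ of representations of the dual group, with fermion parity $\vartheta\in\Qm^*$.
\item[(ii)] If $D=2$, then $\Qm=Q$ and the category is modular.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is part of Proposition~\ref{prop:fusion}. Finite sums of invertible objects are dualizable. Infinite sums are not, because a dualizable object has a finite-dimensional endomorphism algebra \cite[Lemma~3.2]{LR}. So the dualizable objects form a pointed braided fusion category with group $\Qm$. Proposition~\ref{prop:stat} gives its quadratic form.

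(i) By Proposition~\ref{prop:braid} the monodromy $\vartheta(c+c')/\vartheta(c)\vartheta(c')$ is trivial. So $\vartheta$ is a homomorphism, and $\vartheta(c)^2=\varepsilon_{\rho,\rho}^2=1$. The category $\Rep(\Qm^*,\vartheta)$ has the same group and the same quadratic form.

(ii) Lemma~\ref{lem:codim} gives $\Qm=Q$. Let $c$ have trivial monodromy with every charge. We must show that $c=0$. Measure angles from $e$ in units of $\pi/20$, and let $\Gamma(s,t)$ be the open sector with apex $0$ between the angles $s$ and $t$. Put
\begin{gather*}
\Lambda_1=\Gamma(-6,-5),\quad \Lambda_2=\Gamma(5,6),\quad M=\Gamma(-4,4),\quad Z=\Gamma(-7,7),\\
Y_1=\Gamma(-8,-3)\setminus B,\quad Y_2=\Gamma(3,8)\setminus B,\quad Y=Y_1\cup Y_2 .
\end{gather*}
Here $B$ is a disc about $0$, so large that no generator meets both $Y_1$ and $Y_2$. Choose representatives $p_i\in c$ supported in $\Lambda_i\setminus B$, and let $U=U_{p_2-p_1}$. By Theorem~\ref{thm:haag}, $U\in\RR_Z$.

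Take $g\in G_{Y^c}$ and let $p'$ be its restriction to $M$. Outside $B$, the supports of $p'$ and $g-p'$ are separated by a positive angle. Their syndromes thus have finite overlap and a finitely supported sum, so $p'\in E$. The restriction of $g$ to $Z\setminus M$ is finite and disjoint from the support of $p_2-p_1$. Hence
\[
U_gUU_g^\dagger=\rho_{p'}(U).
\]
By \eqref{eq:braid}, the braiding of $\rho_{p_1}$ with $\rho_{p'}$ equals $1$ for the pair $(\Lambda_1,M)$, and $\rho_{p'}(U)^\dagger U$ for the pair $(\Lambda_2,M)$. These pairs have opposite orientations. Since the monodromy is trivial, the two values agree, so $U_g$ commutes with $U$.

Lemma~\ref{lem:commutant}(i) now gives $U\in\RR_Y$, and part (ii) of that lemma gives $p_2-p_1\in P_Y+\overline{L_Y}$. By \eqref{eq:lag} and the choice of $B$, we have $L_Y=L_{Y_1}\oplus L_{Y_2}$. Restricting to $Y_1$ yields $p_1\in P+\overline{L_{Y_1}}\subset G$. Thus $c=0$.
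\end{proof}

\begin{remark}
For $D=2$, nondegeneracy of the algebraically defined anyon theory is known; see \cite{Bom,Haah21,RY25}. The theorem identifies that theory with the category of sectors.
\end{remark}

\section{Haag duality}\label{sec:haag}

Haag duality for a region $X$ is the equality $\RR_{X^c}'=\RR_X$. It cannot hold for all cones and all codes, since it fails for certain cones in the two-dimensional cluster state \cite{Liu}. We prove that it holds after an arbitrarily small widening. For $D=2$ this property is equivalent to Ogata's approximate Haag duality \cite[Theorem~2.5]{Liu}.

The first lemma reduces the question to abelian groups. It is a discrete counterpart of Araki's duality for free fields \cite{Ara}. Bars denote closures in $\hP$.

\begin{lemma}\label{lem:commutant}
Let $X\subset\R^D$.
\begin{enumerate}
\item[(i)] $\RR_X'$ is the weakly closed span of the $U_g$ with $g\in G_{X^c}$.
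\item[(ii)] For $g\in G$, we have $U_g\in\RR_X$ if and only if $g\in P_X+\overline{L_X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) These $U_g$ commute with $\A(X)$. Conversely, let $T\in\RR_X'$. The compact group $\hL$, which is dual to $P/L$, acts on $\RR_X'$ by $\Ad V_l$. So $T$ lies in the weakly closed span of its Fourier components
\[
T_r=\int_{\hL}\zeta^{-[l,r]}\,V_lTV_l^\dagger\,dl\in\RR_X',\qquad r\in P/L .
\]
The operator $W(r)^\dagger T_r$ commutes with all $V_l$, so it is diagonal.

Suppose $T_r\ne0$. Since $T_r$ commutes with $V_l\in\A(X)$ for $l\in L_X$, we have $[r,L_X]=0$. By \eqref{eq:dual} there is a $g\in(r+\hL)\cap\hP_{X^c}$. Then $U_g^\dagger T_r$ is diagonal and commutes with $W(P_X)$. It is therefore multiplication by a bounded function on $P/(L+P_X)$. Such functions form the weakly closed span of the characters of this group, and those characters are the $V_l$ with $l\in\hL_{X^c}$.

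(ii) Sufficiency follows from the strong continuity of $l\mapsto V_l$. Conversely, let $U_g\in\RR_X$ and write $g=r+l$. Then $U_g$ commutes with $V_{l'}$ for $l'\in\hL_{X^c}$, so $r\in L+P_X$ by \eqref{eq:dual}. We may thus take $r\in P_X$, and then $V_l\in\RR_X$.

If $r'\in P$ annihilates $L_X$, then by \eqref{eq:dual} some $g'\in r'+\hL$ lies in $G_{X^c}$. Hence $0=\langle l,g'\rangle=[l,r']$. So $l$ lies in the double annihilator of $L_X$, which is $\overline{L_X}$.
\end{proof}

The next lemma is where translation invariance enters.

\begin{lemma}\label{lem:AR}
Let $C$ be a pointed polyhedral cone. Then $\hL_C=\overline{L_C}$, and there is a $t\in C\cap\Z^D$ such that
\[
G_C\subset P_{C-t}+\overline{L_{C-t}} .
\]
\end{lemma}

\begin{proof}
We have $P_C=R_C^{2k}$. After replacing the generators $l_j$ by translates, we may assume that the matrix of $\sigma$ has entries in $R_C$. Let $\mathfrak m\subset R_C$ be the ideal generated by the nonconstant monomials. Grade $R_C$ by an integer linear form that is positive on $C\setminus\{0\}$. Monomials in $\mathfrak m^j$ have degree at least $j$. Since the monoid $C\cap\Z^D$ is finitely generated, there is an $N_0$ such that all monomials of degree at least $jN_0$ lie in $\mathfrak m^j$.

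Let $l\in\hL_C$, and let $l^{(j)}\in P_C$ be its part of degree less than $jN_0$. Then $\sigma(l^{(j)})=-\sigma(l-l^{(j)})$ lies in $\mathfrak m^jR_C^m$. The Artin--Rees lemma \cite[Corollary~10.10]{AM} gives a $j_0$ such that
\[
\mathfrak m^jR_C^m\cap\sigma(P_C)\subset\sigma(\mathfrak m^{j-j_0}P_C)\qquad(j\ge j_0).
\]
Choose $r_j\in\mathfrak m^{j-j_0}P_C$ with $\sigma(r_j)=\sigma(l^{(j)})$. By \eqref{eq:lag}, $l^{(j)}-r_j\in L_C$, and these elements converge to $l$. Hence $\hL_C=\overline{L_C}$. The same equality holds for lattice translates of $C$.

The $R_C$-module $\sigma(P)\cap R_C^m$ is finitely generated. Choose preimages in $P$ of its generators, and choose $t$ so that they are all supported in $C-t$. Then
\[
\sigma(P)\cap R_C^m\subset\sigma(P_{C-t}).
\]
If $g\in G_C$, then $\sigma(g)$ belongs to the left side. So $g-r\in\hL_{C-t}=\overline{L_{C-t}}$ for some $r\in P_{C-t}$.
\end{proof}

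\begin{theorem}\label{thm:haag}
The ground state representation of every code on $\Z^D$ has the following properties.
\begin{enumerate}
\item[(i)] For every pointed polyhedral cone $C$ there is a $t\in\Z^D$ such that $\RR_{(C+y)^c}'\subset\RR_{C+y-t}$ for all $y\in\Z^D$.
\item[(ii)] For every cone $\Lambda$ of half-angle $\theta$ and every $0<\epsilon<\pi-\theta$, we have $\RR_{\Lambda^c}'\subset\RR_{\Lambda^\epsilon}$.
\item[(iii)] For each apex and axis, $\RR_{\Lambda^c}'=\RR_\Lambda$ for all but countably many half-angles.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemmas~\ref{lem:commutant} and~\ref{lem:AR} and the translation invariance of $L$. To deduce (ii) and (iii), we use two arguments from \cite[Section~2]{Liu} that do not depend on the dimension.

Let $X\subset Y$. Suppose that there is a pointed polyhedral cone $C$ such that $X$ lies in a translate of $C$, and every translate of $C$ lies in $Y$ up to a bounded set. We claim that $\RR_{X^c}'\subset\RR_Y$. By (i),
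\[
\RR_{X^c}'\subset\RR_{Y\cup F}\cong\RR_Y\otimes\A(F)
\]
for a finite set of sites $F\subset Y^c$. As $F\subset X^c$, every element of $\RR_{X^c}'$ commutes with the matrix algebra $\A(F)$. It therefore lies in $\RR_Y$, which proves the claim.

If $\theta<\pi/2$, the claim applies to $(X,Y)=(\Lambda,\Lambda^\epsilon)$. If $\theta\ge\pi/2$, it applies to $(X,Y)=((\Lambda^\epsilon)^c,\Lambda^c)$ and gives $\RR_{\Lambda^\epsilon}'\subset\RR_{\Lambda^c}$; now take commutants. In both cases $C$ is any pointed polyhedral cone whose directions lie strictly between those of $X$ and $Y$. This proves (ii).

For (iii), fix the apex and axis, and let $M_\theta$ be the algebra of the cone $\Lambda$ of half-angle $\theta$. By locality and (ii),
\[
M_\theta\subset\RR_{\Lambda^c}'\subset\bigcap_{\theta'>\theta}M_{\theta'} .
\]
A nondecreasing family of von Neumann algebras on a separable Hilbert space satisfies $M_\theta=\bigcap_{\theta'>\theta}M_{\theta'}$ for all but countably many $\theta$ \cite[Lemma~2.4]{Liu}.
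\end{proof}

\section{Color codes and fracton codes}\label{sec:ex}

\subsection{Color codes in every dimension}

Take a periodic rectilinear triangulation of $\R^D$. Suppose its vertices are periodically colored with $D+1$ colors, so that each $D$-simplex has one vertex of each color. Place a qubit on each $D$-simplex $\tau$. The color code \cite{BM07,KYP} has the stabilizers
\[
K_v=\prod_{\tau\ni v}\sigma^{\mathtt x}_\tau,\qquad J_\delta=\prod_{\tau\supset\delta}\sigma^{\mathtt z}_\tau,
\]
where $v$ runs over the vertices and $\delta$ over the $(D-2)$-simplices. For $D=2$ and the triangular lattice, this is the model of \cite{CJT} drawn on the dual lattice.

\begin{corollary}
For $D\ge3$, the color code has exactly $2^D$ irreducible superselection sectors. Its dualizable sectors form the symmetric category $\Rep(\Z_2^D)$. For $D=2$ they form $\Rep(D(\Z_2\times\Z_2))$.
\end{corollary}

\begin{proof}
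We use Proposition~\ref{prop:color}. For $D\ge3$ all strings can be built from $\sigma^{\mathtt z}$ alone, so $\vartheta=1$. For $D=2$ the form $\vartheta$ is trivial on each of the two summands $\Z_2^2$, for the same reason, and it is nondegenerate by Theorem~\ref{thm:main}. It is therefore the evaluation form on the product of $\Z_2^2$ with its dual. This is the quadratic form of $\Rep(D(\Z_2\times\Z_2))$.
\end{proof}

This agrees with the unfolding of finite color codes into $D$ toric codes \cite{KYP}.

\subsection{Fracton codes}

\begin{corollary}\label{cor:fracton}
Let $D\ge3$, let $n$ be prime, and suppose that $L$ is generated by $k$ elements, one for each qudit of a site. Then every representation that satisfies the superselection criterion for all cones is a multiple of $\pi_0$.
\end{corollary}

\begin{proof}
The map $\sigma|_P$ has kernel $L$, and its rank equals the rank of $L$. So $L$ has rank $k$, and it is free on the given generators. Hence every finitely supported syndrome occurs, and
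\[
0\to L\to P\to R^k\to Q\to0
\]
is a free resolution. By the Auslander--Buchsbaum formula, every nonzero localization of $Q$ at a maximal ideal has depth at least $D-2>0$. A nonzero finite submodule would force depth zero at some maximal ideal. So $\Qm=0$, and Theorem~\ref{thm:sectors} applies.
\end{proof}

Related depth constraints on charge modules appear in \cite{Haah13,SWYBH}. The corollary covers Haah's cubic code \cite{Haah11}, where $k=2$. It also covers the X-cube model \cite{VHF}, where $k=3$ and one cube term and two vertex terms generate $L$. Both have infinitely many pointlike sectors.

For the cubic code the localization regions can be given explicitly. Here $R=\F_2[x^{\pm1},y^{\pm1},z^{\pm1}]$ and
\[
Q\cong R/(f,g)\oplus R/(\bar f,\bar g),\qquad f=1+x+y+z,\quad g=1+xy+yz+zx,
\]
where the bar inverts the variables \cite{Haah13}. Let $\omega$ generate $\F_4$. Substituting $z=1+x+y$ turns $g$ into
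\[
(x+\omega y+\omega^2)(x+\omega^2y+\omega),
\]
which is irreducible over $\F_2$. So $R/(f,g)$ is a domain with fraction field $\F_4(y)$, in which $x=\omega(y+\omega)$ and $z=\omega^2(y+\omega^2)$.

The only places at which $x$, $y$ or $z$ has nonzero valuation are $y=\omega,0,\omega^2,\infty$. Hence, for every nonzero charge $c$ in the first summand, $\Trop(c)$ is the union of the four rays through
\[
(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(-1,-1,-1).
\]
By Theorem~\ref{thm:trop}, such a charge is localizable in all cones of half-angle $\theta$ with axis along $(1,1,1)$ if and only if $\theta>\arcsin(1/\sqrt3)$. Indeed, at or below this angle the cone lies in a translate of a coordinate half-space. Above it, the cone contains a translate of a polyhedral cone whose dual misses the four rays.

\section{Conclusion and outlook}

We have proved Haag duality up to widening, classified the cone sectors, and identified their braided category for all translation-invariant Pauli codes satisfying \eqref{eq:lag}. The usual criterion selects exactly the fully mobile charges. Fractons appear once the half-angle exceeds $\pi/2$, and their tropical varieties record where they can be localized.

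Three questions remain outside these results.

(1) Infinite flux lines, such as those of the three-dimensional color code, are not localizable in narrow cones. They require a different criterion, as in \cite{Vad}, and should lead to a higher category.

(2) The tensor category $\DD_e$ of all point charges depends on a direction $e$. It would be useful to know whether moving $e$ around the tropical variety recovers the fracton statistics of \cite{PH,SWYBH}.

(3) Our proofs use the Pauli structure throughout. We do not know whether the threshold at $\pi/2$ persists for non-abelian fracton models.

\appendix
\section{Charges of the color code}

\begin{proposition}\label{prop:color}
The color code satisfies \eqref{eq:lag}. Its charge module is $Q=Q^{\mathtt x}\oplus Q^{\mathtt z}$, where the summands are represented by products of $\sigma^{\mathtt x}$ and of $\sigma^{\mathtt z}$, respectively. We have $Q^{\mathtt z}\cong\Z_2^D$. We have $Q^{\mathtt x}=0$ for $D\ge3$, and $Q^{\mathtt x}\cong\Z_2^2$ for $D=2$.
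\end{proposition}

\begin{proof}
The $D$-simplices containing both $v$ and $\delta$ are paired by changing the vertex of a color missing from $\delta\cup\{v\}$. So the stabilizers commute.

Regard a product of $\sigma^{\mathtt x}$ operators as an $\F_2$-valued function $p$ on the $D$-simplices. For a function $b$ on the vertices put $db(\tau)=\sum_{v\in\tau}b(v)$. Thus $db$ is the label of $\prod_vK_v^{b(v)}$.

Given $p$, let $B_\tau$ be the set of labelings of the vertices of $\tau$ with sum $p(\tau)$. If $\tau$ and $\tau'$ share a facet, keeping the labels on that facet defines a bijection $B_\tau\to B_{\tau'}$. It changes the label of the remaining color by $p(\tau)+p(\tau')$. Going once around a $(D-2)$-simplex $\delta$ changes the label of each of its two missing colors by $\sum_{\tau\supset\delta}p(\tau)$. So this transport has trivial holonomy around $\delta$ exactly when $p$ commutes with $J_\delta$.

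The 2-cells of the dual cell complex correspond to the simplices $\delta$. The $D$-simplices containing a given vertex are connected through facets containing that vertex. Hence a parallel family of labelings defines a function $b$ on vertices, and we obtain three facts.
\begin{enumerate}
\item[(a)] If $p$ commutes with all $J_\delta$, then $p=db$ for some $b$, since $\R^D$ is simply connected.
\item[(b)] If $D\ge3$ and $p$ commutes with all but finitely many $J_\delta$, then $p=db$ outside a finite set, since the complement of a ball is simply connected.
\item[(c)] If $db=0$ outside a finite set, then outside a finite set $b$ depends only on the color, and its $D+1$ values sum to zero. This holds because the complement of a ball is connected. If $db=0$ everywhere, then $b$ has this form everywhere.
\end{enumerate}

Let $p$ be finitely supported and commute with all $J_\delta$. By (a) and (c), $p=db$ with $b$ finitely supported, so $p\in L$. A finite product of $\sigma^{\mathtt z}$ operators that commutes with all $K_v$ commutes with every $db$. By (a) it then lies in the double annihilator of the group generated by the $J_\delta$, and hence in that group. This proves \eqref{eq:lag}.

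Fact (b) says that $Q^{\mathtt x}=0$ for $D\ge3$. By (c) the $K_v$ are independent, so every finite set of vertices is a syndrome. The syndrome of $\sigma^{\mathtt z}_\tau$ is the vertex set of $\tau$. Two adjacent simplices therefore identify their two unshared vertices in $Q^{\mathtt z}$, and by connectedness all vertices of one color are identified. The only remaining relation is that the $D+1$ colors sum to zero. Thus $Q^{\mathtt z}\cong\Z_2^D$. For $D=2$ the model is symmetric under $\mathtt x\leftrightarrow\mathtt z$, which gives $Q^{\mathtt x}\cong\Z_2^2$.
\end{proof}

\end{document}
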